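\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vc}[1]{{\bar{#1}}}
\DeclareMathOperator{\supp}{supp}

\title{Diameter perfect constant-weight codes from Steiner systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Xia, and Krotov proved that a Steiner system $S(t,k,n)$ yields two $q$-ary
diameter perfect codes, of weights $k$ and $n-k$, and that codes with these
parameters cannot exist without such a system. We prove their theorem, with the
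same bounds on $q$, by one argument for both weights. A single covering of the
space gives both the equality in the code--anticode bound and the converse, and
no outside result is used. We also replace their case analysis for maximum
anticodes over large alphabets by a short averaging argument, which shows that
$q>\binom{n-1}{w-1}$ is large enough for weight $w$.
\end{abstract}

\section{Introduction}

A code is diameter perfect if it meets the code--anticode bound, the version of
the sphere-packing bound in which any set of small diameter may take the place
of a ball. The notion is due to Ahlswede, Aydinian, and Khachatrian~\cite{AAK},
and Delsarte~\cite{Delsarte} proved the bound for association schemes. We recall
its standard form for transitive spaces; it serves here only to explain the
terminology.

\begin{lemma}[code--anticode bound]\label{l:CAB}
Suppose that the isometries of a finite metric space $\V$ act transitively on
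it. If distinct points of $\C\subseteq\V$ are at distance at least $d$, while
all distances in $\A\subseteq\V$ are less than $d$, then
\begin{equation}\label{eq:CAB}
|\C|\cdot|\A|\le|\V|.
\end{equation}
\end{lemma}
\begin{proof}
Each isometry sends at most one point of $\C$ into $\A$, and on average it
sends $|\C|\cdot|\A|/|\V|$ of them.
\end{proof}

Our space is $\J_q(n,w)$, the set of $q$-ary words of length $n$ and weight $w$
with the Hamming distance. Etzion~\cite{Etzion} arranged the known non-binary
diameter perfect codes in this space into six families, F1--F6. Shi, Xia, and
Krotov~\cite{SXK} extended F5 to two families of codes of size
$\binom nt/\binom kt$:
\begin{itemize}
\item[F5$'$] codes of weight $k$ and distance $2k-t+1$, in which the nonzero
positions of the codewords form an $S(t,k,n)$;
\item[F5$''$] codes of weight $n-k$ and distance $n-t+1$, in which the zero
positions of the codewords form an $S(t,k,n)$.
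\end{itemize}
Their main theorem \cite[Theorem~3]{SXK} says that every Steiner system gives a
code in each family once $q$ reaches an explicit bound, and that the system is
necessary. They also proved that the matching anticodes are maximum if
$n\ge(t+1)(k-t+1)$ and $q$ is large, whether or not the system exists
\cite[Theorems~1 and~2]{SXK}. Later, Tan and Zhou~\cite{TZ} found the least
possible $q$ for F5$'$ codes from new series of quadruple systems. Wang, Etzion,
Krotov, and Shi~\cite{WEKS} found the maximum anticodes for fixed $q$ and large
$n$. Misawa and Tanaka \cite[Section~3]{MT} gave a counting bound whose case of
equality includes the necessity of a Steiner system for F5$'$.

In this paper, we simplify the proofs of these three theorems of~\cite{SXK}.
The original proof of the main theorem is already elementary. We keep its
construction and shorten the verification. In~\cite{SXK}, the two families are
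checked separately, equality in~\eqref{eq:CAB} rests on the sizes of two
anticodes, and the converse goes through a reduction to binary codes and the
known description of the optimal ones. Here one distance formula covers both
families, and one count gives both the equality and the converse, without
computing the size of an anticode or of the space. Remark~\ref{r:credit}
identifies the ingredients that were known. For the two theorems on anticodes,
the argument is different from the original one: we apply the same construction
to all $w$-sets at once, with the symbols chosen at random.

Section~\ref{s:prelim} fixes the notation and contains the distance formula.
Section~\ref{s:anti} deals with maximum anticodes (Theorem~\ref{th:anti} and
Proposition~\ref{p:anti}). The main theorem (Theorem~\ref{th:main}) is proved in
Section~\ref{s:codes}, which depends only on Section~\ref{s:prelim}. We end with
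an open question in Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prelim}

Let $[n]=\{1,\ldots,n\}$ and $\Z_q=\{0,\ldots,q-1\}$, where $q\ge2$. The nonzero
positions of a word $\vc x\in\Z_q^n$ form its \emph{support} $\supp(\vc x)$, and
their number is its \emph{weight}. We write $d(\vc x,\vc y)$ for the Hamming
distance.

\begin{definition}[codes and anticodes]
An \emph{$(n,M,d;w)_q$ code} is a set of $M$ words in $\J_q(n,w)$ with pairwise
distances at least $d$. As in~\cite{SXK}, a \emph{diameter-$D$ anticode} is a
nonempty subset of $\J_q(n,w)$ in which no distance exceeds $D$. It is
\emph{maximum} if no diameter-$D$ anticode has more words.
\end{definition}

\begin{definition}[Steiner systems]
For $0<t\le k<n$, an $S(t,k,n)$ is a family of $k$-subsets of $[n]$, its
\emph{blocks}, that covers every $t$-subset exactly once.
\end{definition}

\begin{definition}[fillings]
Take the incidence matrix of a family of subsets of $[n]$, with one row for each
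member. A \emph{filling} of the family is obtained by replacing the ones in each
column by pairwise different nonzero symbols of $\Z_q$. Thus a filling exists
whenever every point lies in fewer than $q$ members.
\end{definition}

\begin{definition}[the block of a word]\label{d:block}
Let $0<t\le k<n$. We consider two cases, and in each we define a weight $w$, a
number $m$, and the \emph{block} $\beta(\vc x)$ of a word $\vc x\in\J_q(n,w)$:
\[
\begin{array}{llll}
\text{(i)}\quad & w=k,\quad & m=2k,\quad & \beta(\vc x)=\supp(\vc x);\\[2pt]
\text{(ii)}\quad & w=n-k,\quad & m=n,\quad & \beta(\vc x)=[n]\setminus\supp(\vc x).
\end{array}
\]
In both cases $|\beta(\vc x)|=k$. For a $t$-subset $T$ of $[n]$, put
\[
\A_T=\{\vc x\in\J_q(n,w):\ T\subseteq\beta(\vc x)\}.
\]
The anticodes $\A'_q(n,w,t)$ and $\A''_q(n,w,t)$ of~\cite{SXK} are the set
$\A_{[t]}$ in cases (i) and (ii), respectively.
\end{definition}

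Two words can differ only where at least one of them is nonzero, and two
different rows of a filling differ in all such positions. Hence
\begin{equation}\label{eq:d}
d(\vc x,\vc y)\ \le\ |\supp(\vc x)\cup\supp(\vc y)|
\ =\ m-|\beta(\vc x)\cap\beta(\vc y)|,
\end{equation}
\emph{with equality for different rows of a filling}. In particular, every
$\A_T$ is a diameter-$(m-t)$ anticode.

\section{Anticodes}\label{s:anti}

The following statement combines Theorems~1 and~2 of~\cite{SXK}, with an
explicit bound in place of their assumption that $q$ is large.

\begin{theorem}\label{th:anti}
In either case of Definition~\ref{d:block}, $\A_{[t]}$ is a diameter-$(m-t)$
anticode with $\binom{n-t}{k-t}(q-1)^w$ words. It is maximum if
$n\ge(t+1)(k-t+1)$ and $q>\binom{n-1}{w-1}$.
\end{theorem}

We first reduce the problem to one about sets. With $D=2w-s$, the next statement
is an explicit form of \cite[Proposition~1(2)]{SXK}.

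\begin{proposition}\label{p:anti}
Let $1\le w\le n$, $D\ge w$, and $q>\binom{n-1}{w-1}$. Let $F$ be a largest
family of $w$-subsets of $[n]$ in which the union of any two members has at most
$D$ points. Then the $|F|(q-1)^w$ words with supports in $F$ form a maximum
diameter-$D$ anticode in $\J_q(n,w)$.
\end{proposition}

\begin{proof}
These words form a diameter-$D$ anticode by the inequality in~\eqref{eq:d}. Let
$\A$ be any diameter-$D$ anticode. Since $q>\binom{n-1}{w-1}$, the family of all
$w$-subsets of $[n]$ has a filling; choose one uniformly at random. Its columns
are independent, and each nonzero entry is uniform on $\{1,\ldots,q-1\}$. So
each word of $\J_q(n,w)$ occurs as a row with probability $(q-1)^{-w}$, and the
expected number of rows in $\A$ is $|\A|(q-1)^{-w}$.

On the other hand, the distance between two different rows is the size of the
union of their supports. By the choice of $F$, at most $|F|$ rows lie in $\A$.
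Hence $|\A|\le|F|(q-1)^w$.
\end{proof}

\begin{lemma}[Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, in the exact form due to
Wilson~\cite{Wilson}]\label{l:EKR}
Let $0<t\le k$ and $n\ge(t+1)(k-t+1)$. A family of $k$-subsets of $[n]$, any two
of which share at least $t$ points, has at most $\binom{n-t}{k-t}$ members.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:anti}]
There are $\binom{n-t}{k-t}$ sets of size $k$ that include $[t]$, and each is
the block of $(q-1)^w$ words. By~\eqref{eq:d}, two supports have a union of size
at most $m-t$ exactly when the corresponding blocks share at least $t$ points.
Thus, by Lemma~\ref{l:EKR}, the supports of the words of $\A_{[t]}$ can serve as
$F$ in Proposition~\ref{p:anti}, with $D=m-t\ge w$.
\end{proof}

Lemma~\ref{l:EKR} is also cited in~\cite{SXK}. Any proof of
Theorem~\ref{th:anti} has to cite or reprove it, because the words whose blocks
lie in a family as in the lemma form a diameter-$(m-t)$ anticode. It plays no
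part in the next section.

\begin{remark}
Averaging over copies of a test set is a classical device. It underlies the
no-homomorphism lemma of Albertson and Collins~\cite{AC} and the local
inequality lemma of~\cite{AAK}, proved for $\J_q(n,w)$ in
\cite[Lemma~8]{Etzion}. What we add is the choice of a filling as the test set.
The proof in~\cite{SXK} splits the supports of $\A$ into two classes, estimates
each class, and compares polynomials in $q$. It reaches the conclusion when
$\binom nw\big((q-1)^w-(q-2)^w\big)\le(q-1)^w$. By Bernoulli's inequality, this
requires $q+w-2\ge w\binom nw=n\binom{n-1}{w-1}$, so our bound on $q$ is smaller
by a factor of about $n$.
\end{remark}

\section{Codes}\label{s:codes}

We now prove the main theorem, which is \cite[Theorem~3]{SXK}.

\begin{theorem}\label{th:main}
Let $0<t\le k<n$, and put
\[
M=\binom nt\Big/\binom kt,\qquad r=\binom{n-1}{t-1}\Big/\binom{k-1}{t-1}.
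\]
For every $S(t,k,n)$ system $S$, the following hold.
\begin{itemize}
\item[\rm(i)] If $q\ge r+1$, then the blocks of $S$ are the supports of the
words of an $(n,M,2k-t+1;k)_q$ code. This code and the anticode $\A'_q(n,k,t)$
give equality in~\eqref{eq:CAB}.
\item[\rm(ii)] If $q\ge M-r+1$, then the complements of the blocks of $S$ are
the supports of the words of an $(n,M,n-t+1;n-k)_q$ code. This code and the
anticode $\A''_q(n,n-k,t)$ give equality in~\eqref{eq:CAB}.
\end{itemize}
Conversely, if a code with the parameters in {\rm(i)} or {\rm(ii)} exists for
some $q$, then an $S(t,k,n)$ exists.
\end{theorem}

\begin{proof}
In both cases, the code parameters are $(n,M,m-t+1;w)_q$.

\emph{Equality and the converse.} The $\binom nt$ anticodes $\A_T$ have the same
size, by symmetry, and every word lies in exactly $\binom kt$ of them. Hence
$M\,|\A_T|=|\J_q(n,w)|$, which is equality in~\eqref{eq:CAB} for any code with
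these parameters. Such a code has at most one word in each $\A_T$, since $\A_T$
has diameter $m-t$. It therefore meets $M\binom kt=\binom nt$ of these
anticodes, that is, all of them. So every $t$-set lies in the block of exactly
one codeword, and these blocks form an $S(t,k,n)$.

\emph{Existence.} The blocks of $S$ partition the $t$-sets into classes of size
$\binom kt$. The blocks through a point partition the $t$-sets through that
point into classes of size $\binom{k-1}{t-1}$. So $S$ has $M$ blocks, and each
point lies in $r$ blocks and in $M-r$ of their complements. By the bound on $q$,
there is a filling of the blocks in case~(i) and of their complements in
case~(ii). Two different blocks share at most $t-1$ points, so by the equality
in~\eqref{eq:d} the $M$ rows of the filling are at pairwise distances at least
$m-t+1$.
\end{proof}

\begin{example}
The translates of $\{1,2,4\}$ modulo $7$ form an $S(2,3,7)$, with $M=7$ and
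$r=3$. The cyclic shifts of $1203000$ are a filling of its blocks and form a
$(7,7,5;3)_4$ code. The cyclic shifts of $0010234$ are a filling of the
complements and form a $(7,7,6;4)_5$ code. Each code has exactly one word in
each of the $21$ anticodes $\A_T$ of its space.
\end{example}

\begin{remark}\label{r:credit}
Fillings are the construction of~\cite{SXK}, where the ones of each column are
numbered from top to bottom. The case $t=k$ of Theorem~\ref{th:main} goes back to
\cite[Theorem~16]{Etzion}. Counting covered $t$-sets is the usual packing
argument. It appears for F5$'$ in \cite[Section~3]{MT}, and it is used in later
parts of~\cite{SXK}: for F5$'$ with $t=3$ in the proof of Theorem~5, and for
F5$''$ in Proposition~4(ii). In both papers, equality in~\eqref{eq:CAB} comes
from formulas for the sizes of the anticodes. Above, the packing count is
applied to the whole space as well as to the code, which makes those formulas
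unnecessary, and~\eqref{eq:d} removes the distinction between the two families.
\end{remark}

\section{Conclusion}\label{s:concl}

On the rows of a filling, the Hamming distance depends only on the supports.
Filling a Steiner system or its complement gives the diameter perfect codes
of~\cite{SXK}, and filling all $w$-sets at random bounds the anticodes.

We do not claim that the bound on $q$ in Theorem~\ref{th:anti} is the best
possible, but some bound growing with $n$ is needed. In case~(i) with $t\ge2$,
consider the words with $x_1=1$ whose first $t-1$ positions are nonzero. They
form one of the anticodes of~\cite{WEKS}, of diameter $2w-t$ and size
$\binom{n-t+1}{w-t+1}(q-1)^{w-1}$. It is larger than $\A'_q(n,w,t)$ whenever
$q-1<(n-t+1)/(w-t+1)$. It would be interesting to find the least $q$ from which
$\A'_q(n,w,t)$, or $\A''_q(n,w,t)$, is maximum.

\end{document}
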